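# Injectivity sets for spherical means: the sharp planar theorem, and the Agranovsky–Quinto conjecture in the nonsingular and symmetric cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agranovsky and Quinto described the injectivity sets of the circular mean transform on compactly supported functions in the plane. We solve the open problem of extending their theorem to rapidly decaying functions, and we find the exact threshold: it holds under the decay $e^{-|x|\theta(|x|)}$ if and only if $\int_1^\infty\theta(t)\,dt/t=\infty$. In every dimension we prove their conjecture for nonsingular algebraic hypersurfaces, for supports with centrally symmetric convex hull, and for even, odd and axially symmetric functions. The starting point is the method of spherical means and Carleman's moment condition used by Ganguly and Thangavelu.

## 1. Introduction

Throughout, $d\ge2$, the functions $f$ are real and continuous, and $Z(P)$ is the real zero set of a polynomial $P$. Let $Mf(x,r)$ be the mean of $f$ over the sphere with centre $x$ and radius $r$, and put
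$$N_f=\{x\in\mathbb R^d: Mf(x,r)=0\text{ for all }r>0\}.$$
This is also the set where the wave with initial displacement $f$ and zero initial velocity vanishes at all times. A set $S$ is an *injectivity set* for a class of functions if $S\subset N_f$ forces $f=0$ in that class.

A *harmonic cone* is a translate of the zero set of a nonconstant homogeneous harmonic polynomial. In the plane it is a *Coxeter cross*: finitely many concurrent lines at equal angles. We say that $f$ has the *cone property* if $N_f$ lies in the union of a harmonic cone and an algebraic set of dimension at most $d-2$.

### Previous results

**Theorem** (Agranovsky–Quinto [AQ1], conjectured by Lin and Pinkus). *A set fails to be an injectivity set for $C_c(\mathbb R^2)$ if and only if it lies in the union of a Coxeter cross and a finite set.*

Two problems have remained; see [KK1], [KK2] and [AKK, §8.1].

*Problem 1. Replace compact support by fast decay.* The proof in [AQ1] uses analytic microlocal analysis at the edge of the support, and Kuchment and Kunyansky [KK2] note that no other proof is known. Without compact support, two things were known:

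- Under exponential decay, $N_f$ lies in the zero set of a harmonic polynomial, not necessarily homogeneous [KK1, §4].
- Closed surfaces are injectivity sets for $L^p$ with $p\le 2d/(d-1)$ [ABK].

*Problem 2 (the Agranovsky–Quinto conjecture). Every nonzero $f\in C_c(\mathbb R^d)$ has the cone property.* For $d\geq3$, the best results I know are the following.

- The conjecture holds for finitely supported distributions [AQ2] and for supports that are unions of disjoint balls (see [A, §4]).
- Among cones, only subsets of harmonic cones fail to be injectivity sets [AVZ].
- An analytic hypersurface with a chord normal to it at both ends is an injectivity set (see [A, §7]).
- For convex supports, hypersurfaces in $N_f$ are ruled [AK].
- In $\mathbb R^3$, Agranovsky [A] proved that real-analytically ruled surfaces in $N_f$ without parallel rulings are unions of harmonic cones.

### New results

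Let $\theta$ be nonincreasing on $[0,\infty)$ with $\theta(t)\ge c_0(1+t)^{-1/2}$ for some $c_0>0$. Let $\mathcal C_\theta(\mathbb R^d)$ be the class of $f$ with $|f(x)|\le C_fe^{-|x|\theta(|x|)}$. The first theorem solves Problem 1.

**Theorem A.** *The following are equivalent.*

1. *The sets that fail to be injectivity sets for $\mathcal C_\theta(\mathbb R^2)$ are exactly the subsets of unions of a Coxeter cross and a finite set.*
2. $\int_1^\infty\theta(t)\,dt/t=\infty$.

For example, the Agranovsky–Quinto theorem holds under exponential decay and under the decay $e^{-|x|/\log|x|}$. It fails under the decay $e^{-|x|/\log^2|x|}$. Our proof uses no microlocal analysis.

**Theorem B.** *Let $0\ne f\in C_c(\mathbb R^d)$, and let $c$ be the centre of the smallest ball containing $\operatorname{supp}f$. Let $P$ be an irreducible real polynomial such that $N_f\cap Z(P)$ has dimension $d-1$. Then $P(c)=0$, and either $\deg P=1$ or $\nabla P(c)=0$.*

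Call $P$ *nonsingular* if $\nabla P\neq0$ on $Z(P)$. Theorem B settles the conjecture for nonsingular hypersurfaces in every dimension: **if $P$ is irreducible and nonsingular and $\deg P\ge2$, then every nonempty relatively open subset of $Z(P)$ is an injectivity set for $C_c(\mathbb R^d)$.** It also gives the cone property whenever each $P$ as in the theorem is nonsingular or quadratic, because all these $P$ are then homogeneous about $c$.

Call $f$ *admissible* if it decays faster than every power of $|x|$ and some moment $\int y^\alpha f(y)\,dy$ is nonzero. Every nonzero $f\in C_c$ is admissible.

**Theorem C.** *An admissible $f$ has the cone property in each of these cases:*

- *(a) $d=2$;*
- *(b) $f$ is even or odd about some point;*
- *(c) $d\ge3$ and $f$ is invariant under the rotations about an axis;*
- *(d) $f$ has compact support and the convex hull of the support has a centre of symmetry.*

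I do not prove the full conjecture for $d\ge3$. By Theorem B, a counterexample needs an irreducible component of degree $m\ge3$ whose multiplicity at $c$ lies strictly between $1$ and $m$.

### Sources of the method

Ganguly and Thangavelu [GT] pass to spherical means about a point, expand in radial eigenfunctions, and apply Carleman's condition to the resulting moment problem. We apply that idea to the spatial moments of the spherical means and let the centre vary.

The polynomials $Q_k$ and the idea of mirror points come from [AQ1]. Section 3 extends an orthogonality argument of Brelot and Choquet [BC]. Section 5 uses an FBI-type transform and a rescaling at a maximum in the spirit of Wiman–Valiron theory. The use of the circumcentre is modelled on the Cartan–Bruhat–Tits fixed point argument.

## 2. Moment polynomials

For rapidly decaying $f$, define the polynomials
$$Q_k(x)=\int|x-y|^{2k}f(y)\,dy,\qquad k\ge0 .$$
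They vanish on $N_f$.

**Lemma 1.** *Let $f\in\mathcal C_\theta$ with $\int_1^\infty\theta(t)\,dt/t=\infty$; for instance, let $f\in C_c$. Then $N_f=\bigcap_k Z(Q_k)$. If $f\ne0$, then $f$ is admissible.*

*Proof.* As in [GT, Proposition 3.3], split the integral at $|y|=k^4$:
$$\int|y|^k|f|\le C\,\Gamma(k+d)\,\theta(k^4)^{-k-d}+C^k\,\Gamma(2k+2d)\,e^{-k^2/C}.$$
The last term is bounded in $k$, and $\theta(k^4)^{-d}\le Ck^{2d}$. Hence, for fixed $x$,
$$\Big(\int|x-y|^k|f(y)|\,dy\Big)^{1/k}\le \frac{C_x\,k}{\theta(k^4)}.$$

Consider the even signed measure $d\sigma=|r|^{d-1}Mf(x,|r|)\,dr$ on $\mathbb R$. Since $\sum_k\theta(16k^4)/k=\infty$, the moments $m_j$ of $|\sigma|$ satisfy Carleman's condition $\sum_k m_{2k}^{-1/2k}=\infty$. So polynomials are dense in $L^1(|\sigma|)$ [GT, Theorem 2.1].

The odd moments of $\sigma$ vanish, and its even moments are constant multiples of the $Q_k(x)$. If these all vanish, then $\sigma=0$, that is, $x\in N_f$. Finally, if all moments of $f$ vanish, then $N_f=\mathbb R^d$ and $f=0$. ∎

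Let $f$ be admissible. Put
$$a_j(\omega)=\frac1{j!}\int(-i\,y\cdot\omega)^jf(y)\,dy,\qquad u_j(X)=\int_{S^{d-1}}e^{iX\cdot\omega}a_j(\omega)\,d\omega .$$
Write $\int_{S^{d-1}}e^{iX\cdot\omega}d\omega=\sum_k c_k|X|^{2k}$. Replace $X$ by $X-sy$, and integrate each homogeneous part in $(X,s)$ against $f(y)$. This gives an identity of formal power series:
$$\sum_js^ju_j(X)=\sum_kc_k\,s^{2k}Q_k(X/s).\tag{1}$$

Some $a_j$ is nonzero, so some $u_j$ is nonzero, and hence so is some $Q_k$. Since $\Delta Q_k=2k(2k+d-2)Q_{k-1}$, the first nonzero $Q_k$ is a harmonic polynomial $H$.

Let $P_f$ be the greatest common divisor of the $Q_k$. Polynomials without a common factor have a common zero set of dimension at most $d-2$. So $N_f$ lies in the union of $Z(P_f)$ and such a set. The top homogeneous part of $P_f$ divides that of $H$, which is harmonic. Therefore:
$$\text{if $P_f(a+\cdot)$ is homogeneous for some $a$, then $f$ has the cone property.}\tag{2}$$

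**Lemma 2.** *Let a real polynomial $A$ divide a nonzero harmonic polynomial. Then $A$ has no nonconstant nonnegative factor [BC]. Moreover, $A$ divides every polynomial $B$ that vanishes on $\{x\in Z(A):\nabla A(x)\ne0\}$.*

*Proof.* Suppose there is such a factor. Passing to top homogeneous parts gives a harmonic $h=A'B'$ with $A'\ge0$ and $\deg B'<\deg h$. Then $0=\int_{S^{d-1}}hB'=\int_{S^{d-1}}A'B'^2>0$, which is absurd.

So the irreducible factors $A_i$ of $A$ are simple and change sign, and each $Z(A_i)$ has dimension $d-1$. The singular points of $Z(A)$ form a set of dimension at most $d-2$. Thus $A_i$ and $B$ have a common zero set of dimension $d-1$, and so $A_i\mid B$. ∎

From now on, $P$ denotes a real divisor of $P_f$ of degree $m\ge1$. We write $P_j$ for its homogeneous parts and
$$\tilde P(X,s)=s^mP(X/s)=P_m(X)+sP_{m-1}(X)+\dots+s^mP_0 .$$
Lemma 2 applies to $P$ and to $P_m$.

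## 3. A criterion for homogeneity

**Proposition 3.** *Let $f$ be admissible and $a\in\mathbb R^d$. If $P_{m-1}+a\cdot\nabla P_m$ is divisible by $|x|^2$, in particular if it is zero, then $P(a+x)=P_m(x)$.*

*Proof.* After translating $f$ we may take $a=0$. Suppose $P\ne P_m$, and let $\ell$ be the least positive integer with $P_{m-\ell}\ne0$. Then $\ell\le m$.

**Step 1: two coefficients of (1).** Each term on the right of (1) is homogeneous and divisible by $\tilde P$. Hence $\sum s^ju_j=\tilde P\sum s^jv_j$ for some formal power series $v_j(X)$. Let $N$ be the least index with $u_N\ne0$. Then $v_j=0$ for $j<N$, and
$$u_N=P_mv_N,\qquad u_{N+\ell}=P_mv_{N+\ell}+P_{m-\ell}v_N.\tag{3}$$

Put $\mathcal J_k(r)=r^{1-d/2}J_{k+d/2-1}(r)$. This is a power series of exact order $k$, so the $\mathcal J_k$ are linearly independent. Expand the polynomials $a_N$ and $a_{N+\ell}$ in spherical harmonics. The Funk–Hecke formula gives finite sums
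$$u_N(r\omega)=\sum_kh_k(\omega)\mathcal J_k(r),\qquad u_{N+\ell}(r\omega)=\sum_ng_n(\omega)\mathcal J_n(r),$$
where $h_k$ and $g_n$ are complex homogeneous harmonic polynomials of degrees $k$ and $n$.

Let $\Sigma=Z(P_m)\cap S^{d-1}$. By (3), every $h_k$ vanishes on $\Sigma$, so $P_m\mid h_k$ by Lemma 2. Thus
$$w_k=P_{m-\ell}\,h_k/P_m$$
is a homogeneous polynomial of degree $k-\ell$. It is zero for $k<m$, and not all $w_k$ are zero. The second equation in (3) gives
$$\sum_ng_n(\omega)\mathcal J_n(r)=r^{-\ell}\sum_kw_k(\omega)\mathcal J_k(r),\qquad\omega\in\Sigma.\tag{4}$$

**Step 2: division by $r$.** For $k\ge1$, the Bessel recurrence reads
$$\mathcal J_k/r=\gamma_k(\mathcal J_{k-1}+\mathcal J_{k+1}),\qquad\gamma_k=\frac1{2k+d-2}.$$
Set $\gamma_k=1$ for $k\le0$. On finitely supported sequences $(z_n)_{n\in\mathbb Z}$ in $L^2(S^{d-1})$, define
$$(Tz)_n=\gamma_{n-1}z_{n-1}+\gamma_{n+1}z_{n+1},\qquad[z,z']=\sum_n\gamma_n\langle z_n,z_n'\rangle .$$
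The operator $T$ is symmetric for this inner product. It is injective, as one sees from the last nonzero entry of a sequence.

Let $w=(w_k)$. For $j<\ell$, the sequence $T^jw$ is supported in $n\ge1$. So we may apply the recurrence $\ell$ times in (4), and we get $g_n=(T^\ell w)_n$ on $\Sigma$.

**Step 3: orthogonality.** The entry $(T^\ell w)_n$ is a linear combination of those $w_k$ with $k-\ell\le n$ and $k-\ell\equiv n\pmod 2$. On the sphere it therefore agrees with a homogeneous polynomial of degree $n$. By Lemma 2,
$$g_n-(T^\ell w)_n=P_mA_n\quad\text{on }S^{d-1},$$
where $A_n$ is zero or homogeneous of degree $n-m$. Since $P_mw_j=P_{m-\ell}h_j$, we obtain
$$\langle(T^\ell w)_n,w_j\rangle=\langle g_n,w_j\rangle-\langle P_{m-\ell}A_n,h_j\rangle.\tag{5}$$
A spherical harmonic is orthogonal to all polynomials of lower degree. Here $w_j$ has degree $j-\ell$ and $P_{m-\ell}A_n$ has degree $n-\ell$. So (5) vanishes when $|n-j|<\ell$.

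If $\ell=1$, the hypothesis says that $|x|^2$ divides $P_{m-1}$. On the sphere, $w_j$ and $P_{m-1}A_n$ then agree with polynomials of degrees $j-3$ and $n-3$, and (5) vanishes when $|n-j|<3$. In all cases, therefore, (5) vanishes when $|n-j|\le1$.

Choose $\varepsilon\in\{0,1\}$ with $\ell+\varepsilon=2p$ even. Then
$$[T^pw,T^pw]=[T^\ell w,T^\varepsilon w]=0 .$$
Hence $w=0$, a contradiction. ∎

**Proof of Theorem C(a)–(c).** Take $P=P_f$; if it is constant, there is nothing to prove. By (2), it suffices to find $a$ as in Proposition 3.

(a) The case $m=1$ is trivial, so let $m\ge2$. Since $P_m$ divides a planar homogeneous harmonic polynomial, it is a multiple of $\prod_{j=1}^m(\nu_j\cdot x)$ for pairwise nonparallel real unit vectors $\nu_j$.

A real form is divisible by $|x|^2$ exactly when it vanishes at $\zeta=(1,i)$. Consider the real-linear map $\Lambda:\mathbb R^2\to\mathbb C$ given by
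$$\Lambda(a)=\frac{a\cdot\nabla P_m(\zeta)}{P_m(\zeta)}=\sum_j\frac{a\cdot\nu_j}{\zeta\cdot\nu_j}.$$
It satisfies $\operatorname{Re}\big((a\cdot\zeta)\Lambda(a)\big)=\sum_j(a\cdot\nu_j)^2$. So it is injective, and hence onto. Choose $a$ with $\Lambda(a)=-P_{m-1}(\zeta)/P_m(\zeta)$.

(b) Put the point at the origin. Each $Q_k$ is even or odd, and hence so is $P$. Thus $P_{m-1}=0$.

(c) Let the axis be the $x_d$-axis, and write $x=(x',x_d)$. The compact connected group $SO(d-1)$ preserves $P$ up to real scalars, so it fixes $P$. Hence $P$ is a polynomial in $x_d$ and $|x'|^2$. By Lemma 2, up to a constant,
$$P_m=x_d^{\varepsilon}\prod_i(x_d^2-b_i|x'|^2),\qquad \varepsilon\in\{0,1\},\quad b_i>0 .$$
Modulo $|x|^2$, both $P_{m-1}$ and $\partial_dP_m$ are multiples of $x_d^{m-1}$. For $\partial_dP_m$ the coefficient is $\prod_i(1+b_i)\cdot\big(\varepsilon+\sum_i2/(1+b_i)\big)$, which is nonzero. So a suitable $a$ exists on the axis. ∎

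## 4. Proof of Theorem A

Suppose the integral diverges. By Lemma 1 and Theorem C(a), every nonzero $f\in\mathcal C_\theta(\mathbb R^2)$ has the cone property. Conversely, the union of a Coxeter cross and a finite set already fails to be an injectivity set for $C_c\subset\mathcal C_\theta$ [AQ1].

Now suppose the integral converges. We construct a nonzero $f\in\mathcal C_\theta(\mathbb R^2)$ and $\delta>0$ with
$$10\pi\mathbb Z\times\{-\delta,\delta\}\subset N_f.\tag{6}$$
This suffices, because a Coxeter cross containing all but finitely many of these points would contain two parallel lines.

**The weight.** The function $\Psi(t)=\int_0^t\theta$ is increasing and subadditive, and $\Psi(t)\ge t\theta(t)$. Also $\Psi(t)/t$ decreases to $0$, and $\int_1^\infty\Psi(t)t^{-2}dt<\infty$. The space $\mathcal A=L^1(\mathbb R,e^{\Psi(|t|)}dt)$ is a Banach algebra under convolution.

By Ingham's theorem ([I]; see [GT, Theorem 1.1]), there is a nonzero continuous $g$ supported in $[-\frac1{10},\frac1{10}]$ with $|\hat g(t)|\le Ce^{-2\Psi(|t|)}$. Define $b$ by letting $\hat b$ be the multiple of $|g(\xi)|^2+|g(-\xi)|^2$ with integral $1$. Then $b$ is real and even, and $b(t)e^{\Psi(|t|)}$ is bounded and integrable.

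**A multiplier.** Define $\chi$ and $\eta$ by
$$\hat\chi=1_{[-4,4]}*\hat b,\qquad\hat\eta=(|\xi|1_{[-4,4]})*\hat b .$$
Both are bounded functions times $b$, so they lie in $\mathcal A$. For $1\le|\xi|\le3$ we have $\hat\chi=1$, and also $\hat\eta=|\xi|$ because $\hat b$ is even.

Choose $\delta>0$ so small that $\kappa=\chi-\frac12\big(\chi(\cdot+\delta)+\chi(\cdot-\delta)\big)$ has norm less than $1$ in $\mathcal A$. Then $\psi=\eta+\eta*\kappa+\eta*\kappa*\kappa+\cdots$ lies in $\mathcal A$, and
$$\hat\psi(\xi)=\frac{|\xi|}{\cos\delta\xi},\qquad1\le|\xi|\le3 .$$

**The function.** Let $\beta(t)=b(t)\sin(t/10)$. Let $\phi$ be the average of $\cos(2x_1)b(x_1)b(x_2)$ over all rotations. Then $\hat\beta$ is supported in $[-\frac15,\frac15]$. The radial function $\hat\phi$ is nonnegative, nonzero and supported in $\frac95\le|\xi|\le\frac{11}5$.

Put $f=\phi*(\beta\otimes\psi)$. By subadditivity, $|f(x)|\le Ce^{-\Psi(|x|)}$, so $f\in\mathcal C_\theta$. Wherever $\hat\phi(\xi)\hat\beta(\xi_1)\neq0$ we have $1\le|\xi_2|\le3$, so there
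$$\hat f(\xi)=\hat\phi(|\xi|)\,\hat\beta(\xi_1)\,\frac{|\xi_2|}{\cos\delta\xi_2}.$$
In particular $f\ne0$. Arc length on $|\xi|=\lambda$ is $\lambda\,d\xi_1/|\xi_2|$. Hence
$$\int_{|\xi|=\lambda}e^{ix\cdot\xi}\hat f\,ds=2\lambda\hat\phi(\lambda)\int e^{ix_1\xi_1}\hat\beta(\xi_1)\frac{\cos\big(x_2\sqrt{\lambda^2-\xi_1^2}\big)}{\cos\big(\delta\sqrt{\lambda^2-\xi_1^2}\big)}\,d\xi_1 .$$
For $x_2=\pm\delta$ this equals $4\pi\lambda\hat\phi(\lambda)\beta(x_1)$, which vanishes for $x_1\in10\pi\mathbb Z$. Finally, $Mf(x,r)$ is a constant times the integral of the left side against $J_0(\lambda r)\,d\lambda$. This proves (6). ∎

## 5. Lines through farthest points

In the rest of the paper, $0\ne f\in C_c(\mathbb R^d)$ and $K=\operatorname{supp}f$. Let $\mathcal F(x)$ be the set of points of $K$ farthest from $x$. Dot products of complex vectors are bilinear.

For $y\in\mathcal F(x)$, put
$$p_{x,y}(\tau)=\tilde P(x+\tau y,1+\tau)=(1+\tau)^mP\Big(x-\frac{\tau}{1+\tau}(x-y)\Big).$$
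Call a real polynomial *stable* if it has no zero with $\operatorname{Re}\tau<0$. If $q$ is stable with roots $\tau_i$, and $q(0)\ne0$, then
$$q'(0)/q(0)=-\sum_i1/\tau_i\le0.\tag{7}$$

**Lemma 4.** *For every $x$ and every $y\in\mathcal F(x)$, the polynomial $p_{x,y}$ is stable or identically zero.*

*Proof.* Translate so that $y=0$, and put $e=-x$. Then $0\in K$, and $e\cdot z\le-|z|^2/2$ for $z\in K$. Also $p_{x,0}(\tau)=(-1)^m\tilde P(e,-1-\tau)$.

Suppose that $\tilde P(e,\cdot)\not\equiv0$ vanishes at a point $\sigma_0$ with $\operatorname{Re}\sigma_0>-1$. Choose $\sigma_1>0$ and $r<1+\sigma_1$ such that the disc $|\sigma-\sigma_1|<r$ contains both $0$ and $\sigma_0$.

Consider the entire function
$$F(\xi,s)=\int e^{\xi\cdot z-s|z|^2/2}f(z)\,dz .$$
For complex $X$ we have $F(sX,s)=e^{sX\cdot X/2}\sum_k(-s/2)^kQ_k(X)/k!$. So $F$ vanishes at the complex zeros of $\tilde P$ with $s\ne0$. These are dense in the whole complex zero set because $s\nmid\tilde P$. Hence $F$ vanishes on all of it.

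**Step 1: a Gaussian estimate.** Let $U(w,\tau)=\int e^{w\cdot Y-\tau Y\cdot Y/2}d\mu(Y)$, where $\mu$ is a compactly supported complex measure on $\mathbb C^d$. Then $\partial_\tau U=-\frac12\Delta_wU$. Also $U(w,\tau)=\mathbb E\,U(w+\sqrt{-\tau}\,G,0)$ for a standard real Gaussian vector $G$. Hence, for $r'<r$ and some $C=C(r,r',d)$,
$$|U(w,0)|\le Ae^{|w|^2/2r}\text{ for all }w\quad\Longrightarrow\quad|U(w,\tau)|\le CAe^{C|w|^2}\text{ for }|\tau|\le r'.\tag{8}$$

**Step 2: maximum points.** For $\lambda\ge1$, put $U_\lambda(w,\sigma)=F(\lambda e+\sqrt\lambda\,w,\lambda\sigma)$. The inequality on $K$ gives
$$|U_\lambda(w,\sigma_1)|\le\|f\|_1\exp\frac{|w|^2}{2(1+\sigma_1)}.$$
So the maximum
$$A_\lambda=\max_{w\in\mathbb C^d}|U_\lambda(w,\sigma_1)|\,e^{-|w|^2/2r}>0$$
is attained at some $w_\lambda$. Moreover $A_\lambda\le\|f\|_1e^{-\delta|w_\lambda|^2}$ for a fixed $\delta>0$.

We claim that $\limsup_{\lambda\to\infty}\lambda^{-1}\log A_\lambda=0$. Otherwise $A_\lambda=O(e^{-\varepsilon\lambda})$ for some $\varepsilon>0$. Apply (8) to $U_\lambda(w,\sigma_1+\tau)$ at $\tau=-\sigma_1$, and use Cauchy's estimates at $w=0$. For every multi-index $\alpha$ this gives
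$$\int z^\alpha \exp(\lambda\, e\cdot z)f(z)\,dz=O(e^{-\varepsilon\lambda}).$$

By the Phragmén–Lindelöf and Paley–Wiener theorems, a compactly supported measure $\mu$ on $\mathbb R$ with $\int e^{\lambda t}d\mu(t)=O(e^{-\varepsilon\lambda})$ as $\lambda\to+\infty$ is supported in $(-\infty,-\varepsilon]$. So $\int z^\alpha\chi(e\cdot z)f(z)\,dz=0$ for all $\alpha$ and all $\chi\in C_c((-\varepsilon,\infty))$. By the Weierstrass theorem, $f=0$ where $e\cdot z>-\varepsilon$. This contradicts $0\in K$ and proves the claim.

Consequently $w_\lambda=o(\sqrt\lambda)$ along some sequence $\lambda\to\infty$.

**Step 3: the limit.** Put $b=\overline{w_\lambda}/r$ and
$$V_\lambda(w,\tau)=e^{-b\cdot w-\tau\,b\cdot b/2}\;\frac{U_\lambda(w_\lambda+w+\tau b,\ \sigma_1+\tau)}{U_\lambda(w_\lambda,\sigma_1)}.$$
This function has the form considered in Step 1, with $Y=\sqrt\lambda z-b$. We have $V_\lambda(0,0)=1$, and maximality gives $|V_\lambda(w,0)|\le e^{|w|^2/2r}$.

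By (8), a subsequence converges locally uniformly on $\mathbb C^d\times\{|\tau|<r\}$. The limit $V$ is holomorphic, and it satisfies $V(0,0)=1$ and $\partial_\tau V=-\frac12\Delta_wV$.

Fix $w$. The function $V_\lambda(w,\cdot)$ vanishes at the roots of the polynomial
$$\tau\mapsto\tilde P\big(e+\lambda^{-1/2}(w_\lambda+w+\tau b),\ \sigma_1+\tau\big).$$
These polynomials converge to $\tilde P(e,\sigma_1+\tau)\not\equiv0$. By Hurwitz's theorem, they have roots tending to $\tau_0=\sigma_0-\sigma_1$. Hence $V(w,\tau_0)=0$ for all $w$.

The equation for $V$ now shows that all its $\tau$-derivatives vanish at $\tau_0$. So $V\equiv0$, a contradiction. ∎

Let $S=\{x\in Z(P):\nabla P(x)\ne0\}$, with unit normal $\nu=\nabla P/|\nabla P|$. Put
$$\varphi(x)=\tfrac12\max_{y\in K}|x-y|^2 .$$
This function is locally Lipschitz, so $\varphi|_S$ is differentiable almost everywhere on $S$.

At a point of differentiability, $x-y$ has tangential part $\nabla_S\varphi(x)$ for every $y\in\mathcal F(x)$, and all these vectors have the same length. So either $\mathcal F(x)$ is a single point, or
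$$\mathcal F(x)=\{y_+,y_-\},\qquad x-y_\pm=\nabla_S\varphi(x)\pm a\nu,\quad a>0.\tag{9}$$
Let $E$ be the set of all $x\in S$ that have a single farthest point, denoted $y(x)$.

**Lemma 5.** *If $x\in E$, then $p_{x,y(x)}\equiv0$; that is, the line through $x$ and $y(x)$ lies in $Z(P)$. For every $x\in S$, some point of $\mathcal F(x)$ has its mirror image in the tangent hyperplane at $x$ also in $\mathcal F(x)$.*

*Proof.* Let $x\in E$, $x_\varepsilon=x+\varepsilon\nu$ and $y_\varepsilon\in\mathcal F(x_\varepsilon)$. For small $\varepsilon\neq0$, the value $p_{x_\varepsilon,y_\varepsilon}(0)=P(x_\varepsilon)$ has the sign of $\varepsilon$. By Lemma 4, $p_{x_\varepsilon,y_\varepsilon}$ keeps that sign on $(-\infty,0]$.

As $\varepsilon\to0$ we have $y_\varepsilon\to y(x)$. So $p_{x,y(x)}$ is both nonnegative and nonpositive on $(-\infty,0]$, and it vanishes identically.

In particular, $y(x)$ lies in the tangent hyperplane. Together with (9), this proves the second statement almost everywhere on $S$. It follows everywhere by compactness of $K$. ∎

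## 6. Proof of Theorem B

The given $P$ divides every $Q_k$, because they have a common zero set of dimension $d-1$. So Section 5 applies.

**Step 1: $P(c)=0$.** The point $c$ minimises $\varphi$, so it lies in the convex hull of $\mathcal F(c)$. If $P(c)\ne0$, then Lemma 4 and (7) give
$$(c-y)\cdot\frac{\nabla P(c)}{P(c)}\ge m\qquad\text{for all }y\in\mathcal F(c).$$
A convex combination of these inequalities gives $0\ge m$, which is false.

Now assume $\nabla P(c)\ne0$. We must show that $m=1$. Let $S_0$ be a small, relatively compact neighbourhood of $c$ in $S$, and put
$$L=\nabla\log|\nabla P|=\frac{(\nabla^2P)\,\nu}{|\nabla P|}.$$
Steps 2 and 3 prove that
$$\nabla_S\varphi\cdot L\ge m-1\quad\text{almost everywhere on }S_0.\tag{10}$$

**Step 2: two farthest points.** Suppose (9) holds at $x$, and put $v_\pm=x-y_\pm$. The polynomials $p_{x,y_\pm}(\tau)/\tau$ take the values $\mp a|\nabla P|$ at $0$, and they are stable by Lemma 4. By Taylor's formula and (7),
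$$m-1\le\pm\frac{\nabla^2P(v_\pm,v_\pm)}{2a|\nabla P|}.$$
We have $\nabla^2P(v_+,v_+)-\nabla^2P(v_-,v_-)=4a\,\nabla^2P(\nabla_S\varphi,\nu)$. So adding the two inequalities gives (10) at $x$.

**Step 3: one farthest point.** Fix a small $s>0$, and put
$$\Phi_s(x)=x+s(x-y(x)),\qquad E_s=\Phi_s(E\cap S_0).$$
Then $E_s\subset S$ by Lemma 5. It is measurable, being a continuous image of a Borel set.

Let $x\in E\cap S_0$, $x'=\Phi_s(x)$, $z\in\mathbb R^d$ and $y'\in\mathcal F(z)$. Put $u=y'-y(x)$. The two farthest-point conditions give
$$2(z-y(x))\cdot u\le|u|^2\le2(x-y(x))\cdot u .$$
Since $z-y(x)=(1+s)(x-y(x))+(z-x')$, it follows that
$$|y'-y(x)|\le\frac2s|z-x'|.\tag{11}$$
Thus $E_s\subset E$ and $y(x')=y(x)$. Both $y(\cdot)$ and $\Phi_s^{-1}(x')=(x'+sy(x'))/(1+s)$ are Lipschitz on $E_s$.

Extend $y|_{E_s}$ to a Lipschitz map on $S$. Almost every point of $E_s$ is a density point of $E_s$ at which this extension has a differential $D:\nu^\perp\to\mathbb R^d$. Fix such a point $x'$, write $y=y(x')$ and $\nu=\nu(x')$, and put
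$$W(\tau)=(\nabla_X\tilde P)(x'+\tau y,1+\tau)=(1+\tau)^{m-1}\nabla P\Big(x'-\frac\tau{1+\tau}(x'-y)\Big).$$

*The vector $W(\tau)$ is nonzero for $\operatorname{Re}\tau<0$.* Take $y_\varepsilon\in\mathcal F(x'+\varepsilon\nu)$. By (11), $(y_\varepsilon-y)/\varepsilon$ tends to some $b$ along a sequence $\varepsilon\to0$. Since $p_{x',y}\equiv0$,
$$\varepsilon^{-1}p_{x'+\varepsilon\nu,\,y_\varepsilon}(\tau)\longrightarrow W(\tau)\cdot(\nu+\tau b).$$
The limit equals $|\nabla P(x')|\neq0$ at $\tau=0$. So it is stable, by Lemma 4 and Hurwitz's theorem. This proves the assertion.

*The polynomial $\nu\cdot W(\tau)$ is stable.* By Lemma 5, $\tilde P(z+\tau y(z),1+\tau)=0$ for all $z\in E_s$ and all $\tau$. Differentiating at the density point $x'$ gives
$$W(\tau)\cdot(h+\tau Dh)=0,\qquad h\in\nu^\perp.\tag{12}$$
Farthest points satisfy $(y(z)-y)\cdot(z-x')\le0$. Hence the tangential part $D_0$ of $D$ satisfies $h\cdot D_0h\le0$, and its eigenvalues have nonpositive real part. So $I+\tau D_0$ is invertible on the complexification of $\nu^\perp$ when $\operatorname{Re}\tau<0$.

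If $\nu\cdot W(\tau)=0$ for such a $\tau$, then (12) forces $W(\tau)=0$, which we have excluded. This proves stability.

Applying (7) to $\nu\cdot W$ gives $(x'-y)\cdot L(x')\ge m-1$. The Lipschitz map $\Phi_s^{-1}$ sends null sets to null sets. Therefore
$$(1+s)\,(x-y(x))\cdot L(\Phi_s(x))\ge m-1\quad\text{for almost every }x\in E\cap S_0 .$$
Let $s\to0$ along a sequence. By Lemma 5, $x-y(x)$ is tangent to $S$, so it equals $\nabla_S\varphi(x)$ almost everywhere on $E$. This completes the proof of (10).

**Step 4: conclusion.** Let $\Theta_t$ be the local flow on $S$ of the tangential part of $-L$. By (10) and Fubini's theorem, for small $t>0$,
$$\varphi(\Theta_tz)\le\varphi(z)-(m-1)t$$
for almost every $z\in S$ near $c$. By continuity this also holds at $z=c$. Since $c$ minimises $\varphi$, we conclude that $m=1$. ∎

## 7. Proof of Theorem C(d)

Put the centre of symmetry at the origin, and take $P=P_f$, which we may assume nonconstant. By Proposition 3 and (2), it suffices to show that $P_{m-1}=0$.

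Let $\Gamma(\omega)$ be the face of $\operatorname{conv}K$ on which $z\cdot\omega$ is maximal. Take a regular point $\omega\neq0$ of $Z(P_m)$ at which the support function of $K$, restricted to $Z(P_m)$, is differentiable. Almost every regular point qualifies.

Let $\nu=\nabla P_m(\omega)/|\nabla P_m(\omega)|$. By differentiability, all points of $\Gamma(\omega)$ have the same projection onto $\nu^\perp$. So $\Gamma(\omega)$ is a segment parallel to $\nu$, possibly a single point, and its endpoints lie in $K$.

Put $\beta_0=-P_{m-1}(\omega)/|\nabla P_m(\omega)|$. Apply the implicit function theorem to the polynomial $s^{-1}\tilde P(\omega+s\beta\nu,s)$ at $(s,\beta)=(0,\beta_0)$. It gives points
$$x_s=\omega/s+\beta_s\nu\in S,\qquad\beta_s\to\beta_0\ \text{ as }s\to0 .$$
The tangent hyperplane at $x_s$ is $\{z:\nabla\tilde P(\omega+s\beta_s\nu,s)\cdot(z,1)=0\}$. It converges to $\Pi=\{z:z\cdot\nu=\beta_0\}$.

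By Lemma 5, there are $y_s,y_s^*\in\mathcal F(x_s)$ that are mirror images in the tangent hyperplane at $x_s$. Let $s\downarrow0$ along a sequence for which $y_s\to y$ and $y_s^*\to y^*$. Since $\omega\cdot\nu=0$,
$$|x_s-z|^2=|\omega|^2/s^2-2\,\omega\cdot z/s+|z-\beta_s\nu|^2 .$$
Hence $y$ and $y^*$ lie in $\Gamma(-\omega)$. The same formula gives $|y_s-\beta_s\nu|\ge|z-\beta_s\nu|$ for every $z\in K\cap\Gamma(-\omega)$.

So $y$ is a point of the segment $\Gamma(-\omega)$ farthest from $\Pi$, and its mirror image $y^*$ in $\Pi$ also belongs to the segment. Therefore the midpoint of $\Gamma(-\omega)$ lies in $\Pi$. Letting $s\uparrow0$ shows in the same way that the midpoint of $\Gamma(\omega)$ lies in $\Pi$.

By symmetry, $\Gamma(-\omega)=-\Gamma(\omega)$, so $\beta_0=0$. Thus $P_{m-1}$ vanishes at almost every regular point of $Z(P_m)$, and hence at all of them. By Lemma 2, $P_m$ divides $P_{m-1}$, which forces $P_{m-1}=0$. ∎
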